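\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\upto}{\upharpoonright}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\SLO}{{\sf SLO}}
\newcommand{\AD}{{\sf AD}}
\newcommand{\BP}{{\sf BP}}
\newcommand{\DCR}{{\sf DC}(\mathbb{R})}
\newcommand{\ACR}{{\sf AC}_\om(\mathbb{R})}

\title[Semilinearity implies well-foundedness]{Semilinearity of the Wadge degrees implies their well-foundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semilinear ordering principle $\SLO$ is the conclusion of Wadge's lemma, taken as an axiom. We show that, over ${\sf ZF}$ with dependent choice for reals, it implies the Martin--Monk well-foundedness theorem and the Steel--Van Wesep theorem for arbitrary sets of reals. Thus it determines the shape of the whole Wadge hierarchy, with no further determinacy or regularity hypothesis. The main step shows that if there is a flip set (for instance, if there is a nonprincipal ultrafilter on $\om$), then the inclusion order on the nonempty closed subsets of Cantor space embeds into the Wadge degrees, the Borel-Wadge degrees, and the topological many-one degrees of real-valued functions. We also derive from $\SLO$ the cardinal form of Moschovakis' coding lemma and Kunen's ultrafilter extension theorem.
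\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Under the axiom of determinacy $\AD$, Wadge reducibility $\leq_w$ is a semi-well-order on the sets of reals \cite{Wadge83,VW78,AnLo12}. Kihara \cite{Kihara} asked for an equally fine measure of complexity for real-valued functions, and proved that the $\bfm$-reducibility of Day-Downey-Westrick \cite{DDW} is one. In this article we ask what is really needed for a semi-well-order of this kind to exist.

The classical theory uses determinacy in two ways. The first is Wadge's lemma, whose conclusion is the \emph{semilinear ordering principle}:
\[
(\SLO)\qquad\text{for all }A,B\subseteq\om^\om,\text{ either }A\leq_wB\text{ or }\neg B\leq_wA.
\]
The second is the Martin--Monk proof of well-foundedness. It turns an infinite descending sequence of degrees into a set of the following kind.

\begin{definition}
A set $F\subseteq2^\om$ is a \emph{flip set} if, whenever $z,z'\in2^\om$ differ at exactly one coordinate, exactly one of them belongs to $F$.
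\end{definition}

A flip set lacks the Baire property, so a second application of $\AD$, to the Banach--Mazur game, gives a contradiction. The Steel--Van Wesep characterization of selfdual sets is proved in the same way.

Axiomatic treatments of Wadge theory have accordingly assumed two things. Andretta \cite{And03,And06,And07} develops the theory from $\SLO$ together with dependent choice for reals and the axiom $\BP$ that every set has the Baire property. Motto Ros \cite{MR09} takes the nonexistence of flip sets as a separate axiom. Solovay conjectured that $\SLO$ implies $\AD$ when $V=L(\mathbb{R})$ (see \cite{And03}), and Harrington \cite{Har78} and Hjorth \cite{Hj96} recovered determinacy from semilinearity for $\mathbf{\Pi}^1_1$ and $\mathbf{\Pi}^1_2$ sets. These results concern definable sets. Our concern is with arbitrary sets, and we make no assumption such as $V=L(\mathbb{R})$.

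Our main result is that the second use of determinacy is redundant. By a \emph{level} we mean a Wadge degree together with its dual.

\begin{theorem}[$\DCR+\SLO$]\label{thm:main}
Wadge reducibility is well-founded, and its levels form a well-order of type $\Theta$. Moreover:
\begin{enumerate}
\item A set $A\subseteq\om^\om$ is selfdual if and only if every point of $\om^\om$ has a neighborhood $[s]$ with $A\upto[s]<_wA$.
\item The least level is nonselfdual, and selfdual and nonselfdual levels alternate.
\item A limit level is selfdual if and only if its rank has cofinality $\om$.
\end{enumerate}
\end{theorem}

The reason is that a single flip set destroys every order-theoretic regularity of the degrees. We write $A\leq_{\rm Bor}B$ if $A$ is the preimage of $B$ under a Borel function; this gives the Borel-Wadge degrees of Andretta-Martin \cite{AM03}.

\begin{theorem}\label{thm:wild}
Suppose that there is a flip set. Then one can assign to each nonempty closed set $K\subseteq2^\om$ a set $B_K\subseteq2^\om$ so that:
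\begin{enumerate}
\item if $K\subseteq L$, then $B_K\leq_wB_L$;
\item if $K\not\subseteq L$, then $B_K\not\leq_{\rm Bor}B_L$ and $\neg B_K\not\leq_{\rm Bor}B_L$.
\end{enumerate}
In particular, the Wadge degrees, the Borel-Wadge degrees and the $\bfm$-degrees each contain an antichain of size continuum and an infinite descending sequence.
\end{theorem}

With a well-ordering of the reals, such sets can be built by diagonalizing against all reductions in turn. Theorem \ref{thm:wild} uses only countable choice for reals, and the sets $B_K$ are explicitly defined from the flip set.

\begin{cor}\label{cor:noflip}
Assume $\SLO$, or only its analogue for Borel reductions. Then there is no flip set. Hence there is no nonprincipal ultrafilter on $\om$, and no transversal for the relation of eventual equality on $2^\om$.
\end{cor}

The idea of the proof is to let each real $x$ name a Borel function, and thereby a successor $N(x)$. We then define a set whose value at $x$ contradicts its value at $N(x)$. A flip set allows us to do this consistently along all infinite orbits of $N$. On a finite cycle, one point has to be exempted. We choose that point by a Banach--Mazur game between two members of the cycle. Since the flip set lacks the Baire property, no Borel reduction can control the outcome of this game.

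A simpler version of the same diagonalization compares ordinal-valued functions. It yields two more of the basic consequences of $\AD$, due under that axiom to Moschovakis \cite{Mos70} and Kunen (see \cite{Kec85}).

\begin{theorem}[$\SLO$]\label{thm:ordinals}
Let $\lambda<\Theta$.
\begin{enumerate}
\item There is a surjection from $2^\om$ onto $\mathcal{P}(\lambda)$. Hence $\Theta$ is a limit cardinal.
\item Every countably complete proper filter on $\lambda$ extends to a countably complete ultrafilter. Hence $\om_1$ is measurable.
\end{enumerate}
\end{theorem}

We do not decide whether $\SLO$ implies $\BP$ or full $\AD$. Nor do we derive from $\SLO$ the whole of Kihara's theorem on real-valued functions. Its proof also uses the comparability of pairs of sets and the Van Wesep--Steel separation theorem, and we do not know whether these follow from $\SLO$.

\subsection{Conventions and notations}

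We work in ${\sf ZF}+\ACR$, where $\ACR$ is countable choice for sets of reals. Dependent choice for reals, $\DCR$, is used only to pass from the absence of descending sequences to well-foundedness. As usual, $\Theta$ is the least nonzero ordinal which is not a surjective image of the reals.

Sets are identified with their characteristic functions, $\neg A$ is the complement of $A$, and bits are added modulo $2$. For a finite string $s$, $[s]$ is the set of its infinite extensions, and $A\upto[s]=\{x:s\fr x\in A\}$. We put $\bigoplus_nA_n=\{n\fr x:x\in A_n\}$, and $A\oplus B$ is the join of the sequence $A,B,B,\dots$. The symbol $<$ on $2^\om$ denotes the lexicographic order.

The following standard results are available in our base theory; see \cite[Sections 14 and 21]{Kec95}.

\begin{fact}\label{fact:analytic}
Every analytic set has the Baire property. There is an analytic set $U\subseteq(2^\om)^3$ such that every analytic subset of $(2^\om)^2$, and in particular the graph of every Borel function $2^\om\to2^\om$, is of the form $\{(x,y):(e,x,y)\in U\}$ for some $e$.
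\end{fact}

\subsection{Wadge degrees and $\bfm$-degrees}

For subsets $A,B$ of $\om^\om$ (or of $2^\om$), $A\leq_wB$ means that $A=B\circ\theta$ for a continuous self-map $\theta$ of the space. A set $A$ is \emph{selfdual} if $A\leq_w\neg A$.

If $\rho\colon\om^\om\to2^\om$ is a continuous retraction, then $A\mapsto\rho^{-1}[A]$ preserves complements, and it preserves and reflects both $\leq_w$ and $\leq_{\rm Bor}$. So the degrees of subsets of $2^\om$ embed into those of subsets of $\om^\om$, and $\SLO$ implies its own analogue on $2^\om$.

\begin{obs}[$\SLO$]\label{obs:slo}
If $A<_wB$ then $\neg A<_wB$. If $A$ and $B$ are incomparable then $A\equiv_w\neg B$.
\end{obs}

\begin{proof}
Let $A<_wB$. As $B\not\leq_wA$, we have $\neg A\leq_wB$. If also $B\leq_w\neg A$, then $\neg B\leq_wA\leq_wB$, so that $B\equiv_w\neg B\leq_wA$, which is false. If $A$ and $B$ are incomparable, two applications of $\SLO$ give $\neg B\leq_wA$ and $\neg A\leq_wB$.
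\end{proof}

Thus the levels are linearly ordered under $\SLO$.

For $f,g\colon2^\om\to\mathbb{R}$, the relation $f\leq_\bfm g$ holds if for all rationals $p<q$ there are rationals $r<s$ and a continuous $\theta$ which maps $\{f\leq p\}$ into $\{g\leq r\}$ and $\{f\geq q\}$ into $\{g\geq s\}$; see \cite{DDW,Kihara}.

\begin{obs}\label{obs:m}
Let $A,B\subseteq2^\om$, where $A$ and $\neg A$ are nonempty. Then $A\leq_\bfm B$ if and only if $A\leq_wB$.
\end{obs}

\begin{proof}
A Wadge reduction witnesses $A\leq_\bfm B$ with $(r,s)=(p,q)$. Conversely, take $r<s$ and $\theta$ for $(p,q)=(0,1)$. Since $A$ and $\neg A$ are nonempty, $0\leq r<s\leq1$. Hence $A=B\circ\theta$.
\end{proof}

\section{Rigid sets from a flip set}\label{sec:rigid}

Throughout this section, $F$ is a fixed flip set. If $z$ and $z'$ differ at exactly $m<\om$ coordinates, then $F(z)=F(z')+m$.

\subsection{Parity along orbits}

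Let $N\colon2^\om\to2^\om$ be any function. The \emph{orbit} of $x$ is $\{N^k(x):k\in\om\}$. A \emph{cycle} is the orbit of a periodic point.

\begin{lemma}\label{lem:parity}
Let $N\colon2^\om\to2^\om$ and $b\colon2^\om\to2$ be arbitrary, and let $M$ consist of exactly one point from each cycle of $N$. Then there is $B\subseteq2^\om$ such that
\begin{equation}\label{eq:parity}
B(x)=b(x)+B(N(x))\qquad\text{for all }x\notin M.
\end{equation}
\end{lemma}

\begin{proof}
The orbit of $x$ is finite if and only if that of $N(x)$ is, so we may treat the two cases separately.

If the orbit of $x$ is finite, let $m$ be least with $N^m(x)\in M$, and put $B(x)=\sum_{k<m}b(N^k(x))$. Then (\ref{eq:parity}) holds whenever $x\notin M$.

Suppose that the orbit of $x$ is infinite. Its accumulation points form a nonempty compact set. Let $a$ be the lexicographically least one, and note that $x$ and $N(x)$ have the same $a$. Define
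\[
\tau_n(x)=\min\{k:N^k(x)\neq a\text{ and }N^k(x)\upto n=a\upto n\},\qquad
S_n(x)=\sum_{k<\tau_n(x)}b(N^k(x)).
\]
For all large $n$ we have $\tau_n(x)>0$, since either $x=a$ or $x\upto n\neq a\upto n$. For such $n$, $\tau_n(N(x))=\tau_n(x)-1$, and therefore
\begin{equation}\label{eq:sums}
S_n(x)=b(x)+S_n(N(x)).
\end{equation}
Define $D(x)\in2^\om$ by $D(x)(n)=S_n(x)+S_{n-1}(x)$, where $S_{-1}(x)=0$, and put $B(x)=F(D(x))$.

By (\ref{eq:sums}), $D(x)$ and $D(N(x))$ agree at all large coordinates. Moreover, for large $n$,
\[
\sum_{j\leq n}\bigl(D(x)(j)+D(N(x))(j)\bigr)=S_n(x)+S_n(N(x))=b(x).
\]
So the number of coordinates at which they differ is congruent to $b(x)$ modulo $2$. This gives (\ref{eq:parity}).
\end{proof}

\subsection{Banach--Mazur strategies}

A \emph{strategy} is a function $\sigma\colon2^{<\om}\to2^{<\om}\setminus\{\emptyset\}$. Given strategies $\sigma_0,\sigma_1$, let $s_0=\emptyset$ and $s_{n+1}=s_n\fr\sigma_{n\bmod2}(s_n)$. Their \emph{play} is $\sigma_0*\sigma_1=\bigcup_ns_n\in2^\om$. The strategies form a Polish space, on which $*$ is continuous. Fix a Borel surjection $c\mapsto\sigma_c$ from $2^\om$ onto this space.

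\begin{obs}\label{obs:meager}
~
\begin{enumerate}
\item Every analytic subset of $F$, or of $\neg F$, is meager.
\item For every meager $Z\subseteq2^\om$ there is a strategy $\sigma$ such that $\sigma*\tau\notin Z$ and $\tau*\sigma\notin Z$ for all strategies $\tau$.
\end{enumerate}
\end{obs}

\begin{proof}
(1) A nonmeager analytic set is comeager in some $[s]$ by Fact \ref{fact:analytic}. Changing the coordinate $|s|$ is a homeomorphism of $[s]$. Hence the set contains two points which differ only at that coordinate, and so it meets both $F$ and $\neg F$.

(2) Take a decreasing sequence $(O_n)$ of dense open sets whose intersection is disjoint from $Z$. Let $\sigma(s)$ be the first nonempty string $t$ with $[s\fr t]\subseteq O_{|s|}$.
\end{proof}

\subsection{The construction}

Fix a homeomorphism between $2^\om$ and $2^\om\times2^\om\times2\times2^\om$, and write
\[
x=\langle r(x),e(x),b(x),c(x)\rangle.
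\]
We think of $r(x)$ as a label, $e(x)$ as the index of a reduction, $b(x)$ as a bit, and $c(x)$ as the index of a strategy. With $U$ as in Fact \ref{fact:analytic}, define
\begin{equation}\label{eq:next}
N(x)=
\begin{cases}
y&\text{if $y$ is the unique point with }(e(x),x,y)\in U,\\
x&\text{if there is no unique such point.}
\end{cases}
\end{equation}
If $e(x)$ is an index for the graph of a Borel function $\theta$, then $N(x)=\theta(x)$.

For $v,w\in2^\om$, put $z(v,w)=\sigma_{c(v)}*\sigma_{c(w)}$. This is a Borel function of $(v,w)$. We \emph{mark} one point on each cycle of $N$ as follows.
\begin{itemize}
\item If the cycle has a single point, that point is marked.
\item Otherwise, let $v<w$ be its two lexicographically least points. We mark $v$ if $z(v,w)\in F$, and we mark $w$ if $z(v,w)\notin F$.
\end{itemize}
Let $M$ be the set of marked points, and let $B$ be given by Lemma \ref{lem:parity} for $N$, $b$ and $M$.

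\begin{lemma}\label{lem:rigid}
Let $\theta\colon2^\om\to2^\om$ be Borel, $r\in2^\om$ and $\ep\in2$. Then there is $x$ with $r(x)=r$ such that either $\theta(x)=x$ or $B(x)\neq B(\theta(x))+\ep$.
\end{lemma}

\begin{proof}
Suppose that $\theta(x)\neq x$ and $B(x)=B(\theta(x))+\ep$ for all $x$ with label $r$. Let $e$ be an index for the graph of $\theta$. For $c\in2^\om$, put
\[
x_c=\langle r,e,\ep+1,c\rangle.
\]
Then $N(x_c)=\theta(x_c)\neq x_c$. If $x_c$ were not marked, (\ref{eq:parity}) would give $B(x_c)=\ep+1+B(\theta(x_c))$, contrary to our assumption. Hence, for every $c$, the point $x_c$ is the marked point of a cycle with at least two elements. In particular it is one of the two least points of that cycle.

The function $N$ need not be Borel, but the orbits of the points $x_c$ have an analytic description. Let $P$ be the set of all $(c,(p_k)_{k\in\om})$ such that
\[
p_0=x_c\quad\text{and}\quad(e(p_k),p_k,p_{k+1})\in U\text{ for all }k.
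\]
This set is analytic. No point in the orbit of $x_c$ is fixed by $N$, so the first case of (\ref{eq:next}) applies at each of these points. By induction on $k$, it follows that $(c,(p_k)_k)\in P$ if and only if $p_k=N^k(x_c)$ for all $k$.

Let $v_c<w_c$ be the two least points in the orbit of $x_c$. By the previous paragraph, the relation ``$v=v_c$ and $w=w_c$'' is analytic in $(c,v,w)$. Therefore the sets
\[
Z_0=\{z(v_c,w_c):c\in2^\om,\ x_c=v_c\},\qquad
Z_1=\{z(v_c,w_c):c\in2^\om,\ x_c=w_c\}
\]
are analytic. Since each $x_c$ is marked, the marking rule gives $Z_0\subseteq F$ and $Z_1\subseteq\neg F$. By Observation \ref{obs:meager} (1), $Z=Z_0\cup Z_1$ is meager.

By Observation \ref{obs:meager} (2), choose $c$ so that no play in which $\sigma_c$ takes part belongs to $Z$. As $x_c\in\{v_c,w_c\}$, the strategy $\sigma_c$ takes part in the play $z(v_c,w_c)$. But this play belongs to $Z_0$ or to $Z_1$ by definition, a contradiction.
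\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
For nonempty closed $K\subseteq2^\om$, the space $X_K=\{x:r(x)\in K\}$ is homeomorphic to $2^\om$. Let $B_K$ be the set $B\cap X_K$, transported to $2^\om$ by the canonical homeomorphism associated with the perfect tree of $X_K$. We argue directly with the spaces $X_K$.

If $K\subseteq L$, the inclusion $X_K\to X_L$ reduces $B_K$ to $B_L$. Suppose that $r\in K\setminus L$, and that a Borel map $\theta\colon X_K\to X_L$ reduces $B_K$ or $\neg B_K$ to $B_L$. Then there is $\ep\in2$ with $B(x)=B(\theta(x))+\ep$ on $X_K$. If $r(x)=r$ then $\theta(x)\neq x$, since the label of $\theta(x)$ lies in $L$. Extending $\theta$ by the identity outside $X_K$, we contradict Lemma \ref{lem:rigid}. This proves (1) and (2).

The singletons $K$ give an antichain of size continuum, and the sets $K=[0^n]$ give a descending sequence. For the $\bfm$-degrees, note that no $B_K$ is constant. Indeed, if $L$ is a singleton with $K\not\subseteq L$ and $B_K$ were constant, a constant map would reduce $B_K$ or $\neg B_K$ to $B_L$. So Observation \ref{obs:m} applies.
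\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noflip}]
If there is a flip set, then for distinct singletons $K$ and $L$ we have $B_K\not\leq_{\rm Bor}B_L$ and $\neg B_L\not\leq_{\rm Bor}B_K$. This refutes both forms of $\SLO$.

A nonprincipal ultrafilter $\mathcal{U}$ on $\om$ gives the flip set $z\mapsto\lim_{n\to\mathcal{U}}\sum_{j<n}z(j)$. A transversal for eventual equality gives the flip set which sends $z$ to the parity of the number of coordinates at which $z$ differs from its representative.
\end{proof}

\section{The structure of Wadge degrees under $\SLO$}\label{sec:structure}

We now deduce Theorem \ref{thm:main}. The arguments of this section are those of Martin--Monk and Steel--Van Wesep (see \cite{VW78,And03,And06}). We give them in full, for continuous reductions rather than winning strategies, to make clear that they use only $\SLO$ and Corollary \ref{cor:noflip}.

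\subsection{Producing flip sets}

\begin{definition}
Let $A,D\subseteq\om^\om$ and $u\in\om^\om$. We say that $A$ \emph{dominates $D$ at $u$} if both $D$ and $\neg D$ are Wadge reducible to $A\upto[u\upto k]$, for every $k$.
\end{definition}

\begin{lemma}\label{lem:switch}
Suppose that $A_n$ dominates $A_{n+1}$ at $u_n$, for every $n\in\om$. Then there is a flip set.
\end{lemma}

\begin{proof}
By $\ACR$, fix for all $n,k\in\om$ and $i\in2$ a continuous map $\theta^i_{n,k}\colon\om^\om\to[u_n\upto k]$ such that
\[
A_n(\theta^i_{n,k}(x))=A_{n+1}(x)+i.
\]
We define $k_n$ recursively, and write $\theta^i_n=\theta^i_{n,k_n}$. Let $k_n$ be least such that, for all $m\leq n$ and all $i_m,\dots,i_{n-1}\in2$, the image of $[u_n\upto k_n]$ under $\theta_m^{i_m}\circ\dots\circ\theta_{n-1}^{i_{n-1}}$ has diameter at most $2^{-n}$ in the usual complete metric. Here the empty composition is the identity. Such a $k_n$ exists because only finitely many continuous maps are involved.

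Let $z\in2^\om$ and $m\in\om$. For $n\geq m$, the range of $\theta_m^{z(m)}\circ\dots\circ\theta_n^{z(n)}$ has diameter at most $2^{-n}$, and these ranges decrease with $n$. Hence the limit
\[
x_m(z)=\lim_{n\to\infty}\theta_m^{z(m)}\circ\dots\circ\theta_n^{z(n)}(0^\om)
\]
exists, and it depends only on $z\upto[m,\infty)$. By continuity, $x_m(z)=\theta_m^{z(m)}(x_{m+1}(z))$. Therefore
\[
A_0(x_0(z))=A_m(x_m(z))+\sum_{j<m}z(j)\qquad\text{for every }m.
\]
If $z$ and $z'$ differ exactly at $j$, then $x_{j+1}(z)=x_{j+1}(z')$. Taking $m=j+1$, we get $A_0(x_0(z))\neq A_0(x_0(z'))$. So $\{z:x_0(z)\in A_0\}$ is a flip set.
\end{proof}

\begin{lemma}[$\SLO$]\label{lem:local}
If $A\not\leq_wD\oplus\neg D$, then $A$ dominates $D$ at some point.
\end{lemma}

\begin{proof}
Call a string $s$ \emph{small} if $D$ or $\neg D$ is not reducible to $A\upto[s]$. By $\SLO$, if $s$ is small then $A\upto[s]\leq_wD\oplus\neg D$. If $A$ dominates $D$ at no point, then the minimal small strings determine a partition of $\om^\om$ into clopen sets. Choosing a reduction on each piece, we obtain $A\leq_wD\oplus\neg D$.
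\end{proof}

\subsection{The shape of the hierarchy}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $A_0>_wA_1>_w\cdots$. By Observation \ref{obs:slo}, $A_{n+2}\oplus\neg A_{n+2}\leq_wA_{n+1}$, and so $A_n\not\leq_wA_{n+2}\oplus\neg A_{n+2}$. By Lemma \ref{lem:local}, $A_{2n}$ dominates $A_{2n+2}$ at some point, for every $n$. Now Lemma \ref{lem:switch} contradicts Corollary \ref{cor:noflip}. So there is no infinite descending sequence. The sets below a given set are indexed by reals, namely by codes for reductions. Hence $\DCR$ gives well-foundedness, and the levels are well-ordered by Observation \ref{obs:slo}.

(1) Let $A$ be selfdual, and suppose that $A\upto[u\upto k]\equiv_wA$ for all $k$. Then $A$ dominates itself at $u$, and Lemma \ref{lem:switch} for the constant sequence contradicts Corollary \ref{cor:noflip}. Conversely, suppose that every point has a neighborhood $[s]$ with $A\upto[s]<_wA$. For such $s$ we have $\neg A\upto[s]\leq_wA$ by Observation \ref{obs:slo}. Combining these reductions over the minimal such $s$ gives $\neg A\leq_wA$.

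(2) The least level consists of $\emptyset$ and $\om^\om$. If $A$ is nonselfdual, then $A\oplus\neg A$ is selfdual and strictly above $A$. By Observation \ref{obs:slo} it is below every set strictly above $A$, so it occupies the next level.

Now let $D$ be selfdual. For $i\in2$, define $D^i$ by
\[
D^i(0^\om)=i,\qquad D^i(0^k\fr(m+1)\fr x)=D(x).
\]
Then $D^i\upto[0^k]=D^i$ for all $k$, so $D^i$ is nonselfdual by (1). Hence $D<_wD^i$. Also $\neg D^0\equiv_wD^1$. If $D<_wA$, then $A$ dominates $D$ at some point $u$ by Lemma \ref{lem:local}. Send $0^\om$ to $u$, and map each $[0^k\fr(m+1)]$ into $[u\upto k]$ by a reduction of $D$ to $A$. This map is continuous and reduces $D^{A(u)}$ to $A$. So $D^0$ and $D^1$ form the next level.

(3) Let $A$ have limit rank $\alpha$. If $A$ is selfdual, then by (1) there is a countable clopen partition on whose pieces $A$ has rank less than $\alpha$. If these ranks were bounded by some $\beta<\alpha$, then $A$ would be reducible to a set of rank $\beta+1<\alpha$. Hence $\alpha$ has cofinality $\om$.

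Conversely, if $\alpha$ has cofinality $\om$, choose sets $A_n<_wA$ whose ranks increase strictly to $\alpha$. The join $\bigoplus_nA_n$ is reducible to $A$ and lies above all earlier levels, so it has rank $\alpha$. It is selfdual because $\neg A_n\leq_wA_{n+1}$.

Finally we compute the length, as in Solovay \cite{Sol78}. The levels below any given one are a surjective image of the reals, so the length is at most $\Theta$. For the other inequality, list the continuous self-maps of $\om^\om$ as $(\theta_e)_{e\in\om^\om}$, and put
\[
J(A)=\{i\fr e:i\in2,\ A(\theta_e(i\fr e))=i\}.
\]
No $\theta_e$ reduces $J(A)$ to $A$ or to $\neg A$, so $A<_wJ(A)$ by $\SLO$. Given a surjection $\pi\colon\om^\om\to\lambda$, define recursively
\[
C_\alpha=J(\{\langle y,x\rangle:\pi(y)<\alpha\text{ and }x\in C_{\pi(y)}\})\qquad(\alpha<\lambda),
\]
where $\langle\cdot,\cdot\rangle$ is a pairing homeomorphism. This sequence is strictly increasing, so the length is at least $\lambda$.
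\end{proof}

\section{Ordinal-valued functions}\label{sec:ordinals}

\subsection{A comparison lemma}

The recursion (\ref{eq:parity}) needs no flip set if it is followed only while some ordinal decreases. We keep the notation $x=\langle r(x),e(x),b(x),c(x)\rangle$ and the function $N$ of (\ref{eq:next}), neither of which depends on $F$.

\begin{lemma}[$\SLO$]\label{lem:norms}
For any $\varphi_0,\varphi_1\colon2^\om\to{\rm Ord}$, there are $i\in2$ and a continuous map $\eta\colon2^\om\to2^\om$ such that $\varphi_i(y)\leq\varphi_{1-i}(\eta(y))$ for all $y$.
\end{lemma}

\begin{proof}
Define $B_0,B_1\subseteq2^\om$ simultaneously, by recursion on the ordinal $\varphi_i(r(x))$:
\[
B_i(x)=
\begin{cases}
b(x)+B_{1-i}(N(x))&\text{if }\varphi_{1-i}(r(N(x)))<\varphi_i(r(x)),\\
0&\text{otherwise.}
\end{cases}
\]
By $\SLO$, there are $i,\ep\in2$ and a continuous $\theta$ with $B_i(x)=B_{1-i}(\theta(x))+\ep$ for all $x$. Let $e$ be an index for the graph of $\theta$, and put $x_y=\langle y,e,\ep+1,0^\om\rangle$. Then $N(x_y)=\theta(x_y)$. The first case of the definition cannot apply to $B_i(x_y)$, since it would give $B_i(x_y)=B_{1-i}(\theta(x_y))+\ep+1$. Hence $\eta(y)=r(\theta(x_y))$ is as required.
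\end{proof}

\subsection{Coding and ultrafilters}

The next two arguments follow those of Moschovakis and Kunen, with Lemma \ref{lem:norms} in place of determinacy. Below, $2\cdot\beta$ is the ordinal product, so that $2\cdot\beta+2=2\cdot(\beta+1)$. We may assume that $\lambda>0$.

\begin{proof}[Proof of Theorem \ref{thm:ordinals} (1)]
Fix a surjection $\pi\colon2^\om\to\lambda$. We define surjections $g_\alpha\colon2^\om\to\mathcal{P}(\alpha)$ by recursion on $\alpha\leq\lambda$. The function $g_0$ is constant, and $g_{\alpha+1}$ uses one additional bit to decide whether $\alpha$ belongs to the set.

Let $\alpha$ be a limit ordinal. Split $y\in2^\om$ into two halves $y_0,y_1$. Put $\beta(y)=\pi(y_0)$ if this is less than $\alpha$, and $\beta(y)=0$ otherwise, and let $X_y=g_{\beta(y)}(y_1)$. For $X\subseteq\alpha$, call $y$ \emph{$X$-correct} if $X_y=X\cap\beta(y)$. Every $\beta<\alpha$ is $\beta(y)$ for some $X$-correct $y$. Define
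\[
(\varphi_0(y),\varphi_1(y))=
\begin{cases}
(2\cdot\beta(y)+2,\ 2\cdot\beta(y)+1)&\text{if $y$ is $X$-correct},\\
(0,1)&\text{otherwise.}
\end{cases}
\]
By Lemma \ref{lem:norms}, there is a continuous $\eta$ for which one of the following holds.
\begin{enumerate}
\item[(a)] For every $X$-correct $y$, $\eta(y)$ is $X$-correct and $\beta(\eta(y))>\beta(y)$.
\item[(b)] For every $y$, $\eta(y)$ is $X$-correct; and the ordinals $\beta(\eta(y))$ are cofinal in $\alpha$.
\end{enumerate}
Indeed, the case $i=0$ gives (a), and the case $i=1$ gives (b).

A given $\eta$ satisfies (b) for at most one $X$, namely $\bigcup_yX_{\eta(y)}$. It also satisfies (a) for at most one $X$. Otherwise, let $\beta$ be the least point at which two such sets differ, and take $y$ correct for both with $\beta(y)=\beta$. Then $\eta(y)$ is correct for both and $\beta(\eta(y))>\beta$, which is impossible.

Let $g_\alpha$ send a real coding $\eta$ and one of the letters (a), (b) to the unique corresponding $X$, and to $\emptyset$ if there is none. This map is surjective, which completes the recursion. Since $\mathcal{P}(\lambda)$ maps onto $\lambda^+$ for infinite $\lambda$, the cardinal $\Theta$ is a limit cardinal.
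\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordinals} (2)]
Let $\mathcal{F}$ be a countably complete proper filter on $\lambda$, and let $g\colon2^\om\to\mathcal{P}(\lambda)$ be surjective. Using Turing reducibility $\leq_T$, put
\[
I(x)=\min\Bigl(\lambda\cap\bigcap\{g(y):y\leq_Tx\text{ and }g(y)\in\mathcal{F}\}\Bigr).
\]
This is defined by countable completeness, and $x\leq_Tx'$ implies $I(x)\leq I(x')$. Let $\mathcal{U}$ consist of all $Y\subseteq\lambda$ such that $I(x)\in Y$ for all $x$ in some Turing cone. By $\ACR$, $\mathcal{U}$ is a countably complete proper filter, and it contains $\mathcal{F}$.

Given $Y\subseteq\lambda$, put $Y_0=Y$ and $Y_1=\lambda\setminus Y$, and define
\[
\varphi_i(x)=2\cdot I(x)+Y_i(I(x)),
\]
where the sum is an ordinal sum. Take $i$ and $\eta$ from Lemma \ref{lem:norms}. If $x$ computes a code for $\eta$, then $\eta(x)\leq_Tx$, and so $I(\eta(x))\leq I(x)$. The inequality $\varphi_i(x)\leq\varphi_{1-i}(\eta(x))$ then forces $I(\eta(x))=I(x)$ and $Y_i(I(x))\leq Y_{1-i}(I(x))$. Hence $I(x)\in Y_{1-i}$ on a cone, that is, $Y_{1-i}\in\mathcal{U}$. So $\mathcal{U}$ is an ultrafilter.

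Finally, $\om_1<\Theta$, and the cocountable filter on $\om_1$ is countably complete by $\ACR$. Any extension of it as above witnesses that $\om_1$ is measurable.
\end{proof}

\end{document}
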